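\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[LD for sums via the martingale limit]{Large deviations for sums on a
Galton-Watson process via the martingale limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60J80; Secondary 60F10}
\maketitle

\begin{quotation}
\noindent\textsc{Abstract.} We give a short proof of the theorem of Fleischmann
and Wachtel on large deviations of sums of i.i.d.\ variables indexed by a
supercritical Galton-Watson process $Z$ in the Schr\"oder case. The original
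proof rests on a local limit theorem for lower deviations of $Z$. We use the law
of large numbers for copies of the martingale limit instead, and obtain an
asymptotic equivalent of the probability as well. Their three companion theorems,
on heavier tails and on the B\"ottcher case, also follow without local estimates.

{\small\tableofcontents}
\end{quotation}

\section{Introduction and results}

\subsection{Motivation}

Consider a \emph{supercritical Galton-Watson process} $Z=(Z_n)_{n\ge0}$ with one
ancestor and a non-degenerate offspring law $\{p_k\}$ of mean $m\in(1,\infty)$.
Throughout, $\EE Z_1\log Z_1<\infty$. Take further i.i.d.\ variables
$X_1,X_2,\ldots$, independent of $Z$, with $\EE X_1=0$ and
$\sigma^2:=\EE X_1^2\in(0,\infty)$, and denote their partial sums by $S_k$. We
study
\[
R_n:=S_{Z_n}/Z_n,
\]
where every event referring to $R_n$ is understood as a subset of $\{Z_n>0\}$. In
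the leading example $X_1$ has the law of $Z_1-m$, and $R_n$ is distributed as the
error of the Lotka-Nagaev estimator $Z_{n+1}/Z_n$ of $m$.

The normal deviations of $R_n$ go back to A.V.\ Nagaev \cite{Nag67}. Put
$W:=\lim_{n}m^{-n}Z_n$, and let $N$ be a standard normal variable, independent of
everything else. Then $\PP(R_n\ge xm^{-n/2})\to Q(x^2)$ for $x>0$, where
\begin{equation}\label{Q}
Q(t):=\PP\bigl(W>0,\ \sigma N\ge\sqrt{tW}\,\bigr),\qquad t>0.
\end{equation}
\emph{Large deviations} concern $\PP(R_n\ge\eps_n)$ for thresholds $\eps_n>0$ with
\[
t_n:=\eps_n^2m^n\longrightarrow\infty .
\]
The abbreviation $t_n$ is kept for the whole paper.

Constant thresholds were treated by Athreya \cite{Ath94} and by Ney and
Vidyashankar \cite{NV03}. The case $\eps_n\to0$ is due to Fleischmann and Wachtel
\cite{FW06}. They start from
\begin{equation}\label{mix}
\PP(R_n\ge\eps)=\sum_{k\ge1}\PP(Z_n=k)\,\PP(S_k\ge\eps k)
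\end{equation}
and insert a local limit theorem and a local upper bound for $\PP(Z_n=k)$ in the
range $k=o(m^n)$. Both come from their separate study \cite{FW07}, which works with
Cram\'er transforms and concentration functions. He \cite{He16} extended the results
to stable domains of attraction, with the same local input. These two papers,
\cite{FW06} and \cite{He16}, are the closest earlier work known to us.

The \emph{purpose of this note} is to show that the weights $\PP(Z_n=k)$ need not
be evaluated at all. The point is that $Q(\eps^2m^n)$ is \emph{exactly} a mixture
with the same weights as \eqref{mix}, and with nearly the same integrand. To compare
the two mixtures, an upper bound for $\PP(0<Z_n\le x)$ is enough, and Markov's
inequality supplies one.

\subsection{Small values of the martingale limit}

We collect the classical facts to be used. By the Kesten-Stigum theorem, $\EE W=1$,
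and $\{W=0\}$ is a.s.\ the event of extinction, whose probability we call $q$. On
$(0,\infty)$ the law of $W$ has a continuous density $w$; see \cite{AN72}. Set
\[
G(u):=\PP(0<W\le u),\qquad \varphi(h):=\EE\ee^{-hW}.
\]
Let $T_k$ be the sum of the first $k$ terms of a sequence of independent copies of
$W$, independent of $Z$ and $N$. Cutting the family tree at generation $n$ gives
\begin{equation}\label{branch}
m^nW\overset{\mathcal L}{=}T_{Z_n},\qquad\text{that is,}\qquad
\varphi(m^nh)=f_n\bigl(\varphi(h)\bigr),
\end{equation}
where $f_n$ is the $n$th iterate of the offspring generating function $f$.

\begin{definition}[\textbf{The two cases}]
If $p_0+p_1>0$, one speaks of the \emph{Schr\"oder case}. Then
$\gamma:=f'(q)\in(0,1)$, and $\alpha\in(0,\infty)$ is given by
$\gamma=m^{-\alpha}$. Otherwise one speaks of the \emph{B\"ottcher case}. Then
$\mu:=\min\{k:p_k>0\}\ge2$, and $\beta\in(0,1)$ is given by
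$\mu=m^\beta$.\hfill$\Diamond$
\end{definition}

The constants in the main theorem are
\[
V_*:=\liminf_{u\downarrow0}u^{1-\alpha}w(u),\qquad
V^*:=\limsup_{u\downarrow0}u^{1-\alpha}w(u).
\]
As in \cite{FW06}, we quote their non-degeneracy from Dubuc \cite{Dub71} and from
Biggins and Bingham \cite{BB93}.

\begin{proposition}[\textbf{The density near zero}]\label{P.density}
In the Schr\"oder case, $0<V_*\le V^*<\infty$.
\end{proposition}

The letter $c$ stands for positive finite constants which depend only on the laws
of $Z_1$ and $X_1$. Integrating $w$ near zero, and using $G\le1$, we get
\begin{equation}\label{G}
G(u)\le c\,u^\alpha,\qquad u>0.
\end{equation}

\begin{remark}[\textbf{Bound \eqref{G} is elementary}]
Our estimates use only \eqref{G}, which can be checked directly by Koenigs'
iteration argument. The numbers $d_j:=\varphi(m^j)-q$ decrease to zero. Since $f''$
is bounded on $[0,\varphi(1)]$, identity \eqref{branch} gives
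$d_{j+1}=f(q+d_j)-f(q)\le d_j(\gamma+c\,d_j)$. As $\gamma<1$, the $d_j$ are
summable, and so $d_j\le\gamma^j\prod_{i<j}(1+c\,d_i/\gamma)\le c\,m^{-\alpha j}$.
Now $G(m^{-j})\le\ee\,d_j$ yields \eqref{G}. For a probabilistic proof, also based
on \eqref{branch}, see M\"orters and Ortgiese \cite{MO08}.\hfill$\Diamond$
\end{remark}

\subsection{Large deviations in the Schr\"oder case}

Here is the main theorem. Statement \eqref{main} is Theorem~5 of \cite{FW06}, under
the same hypotheses. The equivalence \eqref{equiv} adds that the normal
approximation $Q$ remains accurate in the whole range $\eps_n\to0$.

\begin{theorem}[\textbf{Schr\"oder case with a moment of order $1+\alpha$}]
\label{T.main}
In the Schr\"oder case, let $\EE(X_1^+)^{1+\alpha}<\infty$. If $\eps_n\to0$ and
$t_n\to\infty$, then
\begin{equation}\label{equiv}
\PP(R_n\ge\eps_n)\sim Q(t_n)
\end{equation}
and
\begin{equation}\label{main}
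\begin{split}
0<V_*\Gamma_\alpha
&\le\liminf_{n\uparrow\infty}\eps_n^{2\alpha}m^{\alpha n}\,\PP(R_n\ge\eps_n)\\
&\le\limsup_{n\uparrow\infty}\eps_n^{2\alpha}m^{\alpha n}\,\PP(R_n\ge\eps_n)
\le V^*\Gamma_\alpha<\infty,
\end{split}
\end{equation}
where $\Gamma_\alpha:=2^{\alpha-1}\sigma^{2\alpha}\,
\Gamma(\alpha+1/2)/(\alpha\sqrt\pi)$.
\end{theorem}

In particular, the limit exists if $V_*=V^*$. The complete proof consists of
Subsections~\ref{SS.separate}, \ref{SS.compare} and \ref{SS.main}. The rest of the
paper recovers the other three theorems of \cite{FW06}, numbered 7, 9 and 10 there.

Following \cite{FW06}, $X_1$ is said to have a \emph{tail of index} $\theta$ if
$\PP(X_1\ge x)\sim ax^{-\theta}$ as $x\uparrow\infty$, with $a>0$. Put
\[
I_\theta:=\EE\{W^{1-\theta};\,W>0\}
=\frac1{\Gamma(\theta-1)}\int_0^\infty\bigl(\varphi(v)-q\bigr)v^{\theta-2}\dd v .
\]
(The preprint \cite{FW06} writes $\varphi$ in place of $\varphi-q$. For $q>0$ the
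subtraction is needed to make the integral converge.)

\begin{theorem}[\textbf{Schr\"oder case with a polynomial tail}]\label{T.heavy}
In the Schr\"oder case, let $X_1$ have a tail of index $\theta\in(2,1+\alpha)$. Put
$\varkappa:=(1+\alpha-\theta)/(2\alpha-\theta)$ and
$\rho:=\alpha(\theta-2)/(2\alpha-\theta)$.
\begin{enumerate}
\item[(a)] If $\eps_nm^{\varkappa n}\to0$ and $t_n\to\infty$, then \eqref{equiv} and
\eqref{main} hold.
\item[(b)] If $\eps_nm^{\varkappa n}\to\infty$, then
\begin{equation}\label{jump}
\lim_{n\uparrow\infty}\eps_n^\theta\,m^{(\theta-1)n}\,\PP(R_n\ge\eps_n)=aI_\theta .
\end{equation}
\item[(c)] If $\eps_nm^{\varkappa n}\to\tau^{-1}\in(0,\infty)$, then the lower and
upper limits of $m^{\rho n}\,\PP(R_n\ge\eps_n)$ lie between
$\tau^{2\alpha}V_*\Gamma_\alpha+\tau^\theta aI_\theta$ and
$\tau^{2\alpha}V^*\Gamma_\alpha+\tau^\theta aI_\theta$.
\end{enumerate}
\end{theorem}

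\subsection{Large deviations in the B\"ottcher case}

Now $p_\mu s^\mu\le f(s)\le s^\mu$. Hence, for $0<s<1$, the numbers
$f_j(s)^{\mu^{-j}}$ decrease to a limit $\mathsf B(s)\in(0,1)$.

\begin{theorem}[\textbf{B\"ottcher case with an exponential moment}]\label{T.light}
In the B\"ottcher case, let $\EE\ee^{h|X_1|}<\infty$ for some $h>0$. If $\eps_n\to0$
and $t_n\to\infty$, then
\begin{equation}\label{logequiv}
\log\PP(R_n\ge\eps_n)\sim\log\varphi(t_n/2\sigma^2).
\end{equation}
With $\Lambda:=\log\mathsf B\bigl(\varphi(1/2\sigma^2)\bigr)<0$, the lower and upper
limits of $t_n^{-\beta}\log\PP(R_n\ge\eps_n)$ lie between $\mu\Lambda$ and
$\mu^{-1}\Lambda$. Both equal $\Lambda$ if $\eps_n=m^{-\lambda_n/2}$ with integers
$\lambda_n$.
\end{theorem}

\begin{theorem}[\textbf{B\"ottcher case with a polynomial tail}]\label{T.Bheavy}
In the B\"ottcher case, let $X_1$ have a tail of index $\theta>2$. Then \eqref{jump}
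holds whenever $\eps_nm^{n/2}n^{-1/(2\beta)}\to\infty$.
\end{theorem}

\begin{remark}[\textbf{Origin of the ingredients}]
We keep from \cite{FW06} the cut of \eqref{mix} at $k=A/\eps^2$, with the central
limit theorem below the cut and the Fuk-Nagaev inequality above it. Such cuts are
familiar from precise asymptotics in the law of large numbers \cite{Hey75,GS00}.
Lemmas~\ref{L.FN} and \ref{L.jump} are known results \cite{FN71,Nag79}, proved here
by the usual truncation arguments. The limit of harmonic moments inside
Lemma~\ref{L.far} is due to \cite{NV03}. In the proof of Theorem~\ref{T.light}, the
passage to generating functions follows \cite{FW06}, and \eqref{sandwich} is a
variant of Kolmogorov's exponential bounds. Comparing $Z_n$ with $W$ by Jensen's
inequality, as in the proof of Theorem~\ref{T.Bheavy}, is standard; see for instance
\cite{HL12}. The simplification comes from Lemmas~\ref{L.lower} and
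\ref{L.compare}, which take the place of the local theory.\hfill$\Diamond$
\end{remark}

\section{Auxiliary results}

\subsection{Separate estimates for $Z$ and $S$}\label{SS.separate}

\begin{lemma}[\textbf{Lower deviations of $Z$}]\label{L.lower}
With $b:=2/(1-q)$, we have
\begin{equation}\label{transfer}
\PP(0<Z_n\le x)\le b\,G(bx/m^n),\qquad x>0,\ n\ge0.
\end{equation}
In the Schr\"oder case it follows that, for all $x,\eps,A>0$,
\begin{gather}
\PP(0<Z_n\le x)\le c\,(x/m^n)^\alpha,\label{lower}\\
\EE\bigl\{(\eps^2Z_n)^{-\alpha-1};\ \eps^2Z_n>A\bigr\}
\le c\,A^{-1}(\eps^2m^n)^{-\alpha}.\label{harm}
\end{gather}
\end{lemma}

\begin{proof}
Let $1\le k\le x$. Then $\PP(T_k=0)\le q$, and $\PP(T_k>bx)\le1/b$ by Markov's
inequality. Hence $\PP(0<T_k\le bx)\ge1-q-1/b=1/b$, and \eqref{branch} gives
\[
G(bx/m^n)=\PP(0<T_{Z_n}\le bx)\ge b^{-1}\,\PP(0<Z_n\le x).
\]
This is \eqref{transfer}, and \eqref{G} turns it into \eqref{lower}. Finally, the
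expectation in \eqref{harm} equals
$(\alpha+1)\int_A^\infty y^{-\alpha-2}\,\PP(A<\eps^2Z_n\le y)\dd y$, to which we
apply \eqref{lower}.
\end{proof}

\begin{lemma}[\textbf{Fuk-Nagaev inequality}]\label{L.FN}
For $k\ge1$ and $\eps,r>0$,
\[
\PP(S_k\ge\eps k)\le k\,\PP(rX_1>\eps k)+(\ee r\sigma^2)^r(\eps^2k)^{-r}.
\]
\end{lemma}

\begin{proof}
Put $y:=\eps k/r$ and $Y_i:=\min(X_i,y)$, so that $\EE Y_1\le0$ and
$\EE Y_1^2\le\sigma^2$. As $(\ee^s-1-s)/s^2$ is increasing,
$\EE\ee^{hY_1}\le1+\sigma^2y^{-2}(\ee^{hy}-1)$ for $h>0$. Therefore
\[
\PP(S_k\ge\eps k)\le k\,\PP(X_1>y)
+\exp\bigl[-rhy+k\sigma^2y^{-2}(\ee^{hy}-1)\bigr].
\]
Choose $h$ with $\ee^{hy}-1=ry^2/(k\sigma^2)$. The last term becomes
$\ee^r\bigl(1+\eps^2k/(r\sigma^2)\bigr)^{-r}$.
\end{proof}

\subsection{Comparison of the two mixtures}\label{SS.compare}

This subsection concerns the Schr\"oder case. Of $X_1$ it uses only the mean and the
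variance.

\begin{lemma}[\textbf{The Gaussian part}]\label{L.compare}
If $\eps_n\to0$, then for every $A\ge1$,
\[
\limsup_{n\uparrow\infty}\ t_n^\alpha\,
\bigl|\PP(R_n\ge\eps_n;\ \eps_n^2Z_n\le A)-Q(t_n)\bigr|\le c/A .
\]
\end{lemma}

\begin{proof}
Set $\widetilde S_k:=\sigma Nk/\sqrt{T_k}$ if $T_k>0$, and $\widetilde S_k:=0$
otherwise. Then $\widetilde S_k\ge\eps k$ means that $T_k>0$ and
$\sigma N\ge\sqrt{\eps^2T_k}$. So \eqref{Q} and \eqref{branch} give the counterpart
of \eqref{mix},
\begin{equation}\label{mix2}
Q(t_n)=\sum_{k\ge1}\PP(Z_n=k)\,\PP(\widetilde S_k\ge\eps_nk).
\end{equation}
Both $S_k/\sqrt k$ and $\widetilde S_k/\sqrt k$ converge in law to $\sigma N$, the
first by the central limit theorem and the second because $T_k/k\to1$ a.s. The limit
law is continuous, hence
\[
\Delta_n:=\sup_{k>1/\eps_n}\ \sup_{x}\,
\bigl|\PP(S_k\ge x)-\PP(\widetilde S_k\ge x)\bigr|\longrightarrow0 .
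\]
By \eqref{lower}, the parts of \eqref{mix} and \eqref{mix2} with $k\le A/\eps_n^2$
differ by at most
\[
\PP(0<Z_n\le1/\eps_n)+\Delta_n\,\PP(0<Z_n\le A/\eps_n^2)
\le c\,t_n^{-\alpha}\bigl(\eps_n^\alpha+\Delta_nA^\alpha\bigr)=o(t_n^{-\alpha}).
\]
Next, $\PP(N\ge x)\le\ee^{-x^2/2}$ for $x\ge0$. Together with Jensen's inequality
this shows that, for $\eps\le1$,
\[
\PP(\widetilde S_k\ge\eps k)\le\EE\ee^{-\eps^2T_k/2\sigma^2}
\le\varphi(1/2\sigma^2)^{\eps^2k}\le c\,(\eps^2k)^{-\alpha-1}.
\]
By \eqref{harm}, the part of \eqref{mix2} with $k>A/\eps_n^2$ is thus at most
$c\,A^{-1}t_n^{-\alpha}$.
\end{proof}

\begin{lemma}[\textbf{Decay of $Q$}]\label{L.Q}
As $t\uparrow\infty$, the lower and upper limits of $t^\alpha Q(t)$ lie between
$V_*\Gamma_\alpha$ and $V^*\Gamma_\alpha$.
\end{lemma}

\begin{proof}
With $\xi:=(\sigma N^+)^2$ we have $t^\alpha Q(t)=\EE\,t^\alpha G(\xi/t)$. By the
definition of $V_*$ and $V^*$, the lower and upper limits of $t^\alpha G(\xi/t)$ lie
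between $V_*\xi^\alpha/\alpha$ and $V^*\xi^\alpha/\alpha$. By \eqref{G},
$0\le t^\alpha G(\xi/t)\le c\,\xi^\alpha$. Apply Fatou's lemma in both directions,
and note that
$\EE\xi^\alpha=\frac12\sigma^{2\alpha}\EE|N|^{2\alpha}=\alpha\Gamma_\alpha$.
\end{proof}

\subsection{Supplements for polynomial tails}

The next two lemmas serve only for Theorems~\ref{T.heavy} and \ref{T.Bheavy}. In
both, $X_1$ has a tail of index $\theta>2$. In particular
$\PP(X_1>y)\le c\,y^{-\theta}$ for all $y>0$.

\begin{lemma}[\textbf{One big jump}]\label{L.jump}
Uniformly in $k\ge1$ and $x>0$, as $x^2/k\to\infty$,
\[
\PP(S_k\ge x)=\bigl(a+o(1)\bigr)kx^{-\theta}
+O\bigl(\ee^{-x^2/(4\sigma^2k)}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $x^2\ge4k$. Put
\[
L:=2\theta+2,\qquad \delta:=\frac{\theta-2}{2L}\in(0,1),\qquad
h:=\min\Bigl\{\frac{x}{2\sigma^2k},\ \frac{L\log x}{x}\Bigr\}.
\]
Since $\ee^s\le1+s+s^2$ for $s\le1$, and $1+s+s^2>0$ for all $s$,
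\[
\EE\{\ee^{hX_1};\,X_1\le\delta x\}\le1+\sigma^2h^2+\ee^{h\delta x}\,\PP(X_1>1/h).
\]
Here $k\sigma^2h^2\le hx/2$ and
$k\ee^{h\delta x}\,\PP(X_1>1/h)\le c\,x^{1-\theta/2}(\log x)^\theta\le c$. The
exponential Chebyshev inequality now gives
\[
\PP\bigl(S_k\ge x,\ \max_{i\le k}X_i\le\delta x\bigr)\le c\,\ee^{-hx/2}
\le c\,\ee^{-x^2/(4\sigma^2k)}+c\,x^{-\theta-1},
\]
and the last term is $o(kx^{-\theta})$.

The rest of $\{S_k\ge x\}$ is the union of the events
$E_i:=\{S_k\ge x,\ X_i>\delta x\}$, $i\le k$. By Bonferroni's inequalities, its
probability differs from $k\,\PP(E_k)$ by at most
$k^2\,\PP(X_1>\delta x)^2=o(kx^{-\theta})$. Chebyshev's inequality shows that
$S_{k-1}/x\to0$ in probability. So the variables $x^\theta\,\PP(E_k\mid S_{k-1})$,
which are bounded by $c\,\delta^{-\theta}$, tend to $a$ in probability. Hence
$\PP(E_k)\sim ax^{-\theta}$.
\end{proof}

\begin{lemma}[\textbf{The jump part}]\label{L.far}
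Let $t_n\to\infty$, and let $G(u)=O(u^s)$ as $u\downarrow0$ for some $s>\theta-1$.
Put $J_n:=aI_\theta\,\eps_n^{-\theta}m^{-(\theta-1)n}$. Given $\eta>0$, for every
sufficiently large $A$ and all $n\ge n(A,\eta)$,
\[
\bigl|\PP(R_n\ge\eps_n;\ \eps_n^2Z_n>A)-J_n\bigr|
\le\eta J_n+c\,\EE\bigl\{\ee^{-\eps_n^2Z_n/4\sigma^2};\ \eps_n^2Z_n>A\bigr\}.
\]
\end{lemma}

\begin{proof}
Insert Lemma~\ref{L.jump}, with $x=\eps_nk$, into the terms of \eqref{mix} with
$\eps_n^2k>A$. It remains to check that $\EE U_n\to I_\theta\in(0,\infty)$, where
\[
U_n:=(Z_n/m^n)^{1-\theta}\,\mathbf 1\{Z_n/m^n>A/t_n\}.
\]
Now $U_n\to W^{1-\theta}\mathbf 1\{W>0\}$ a.s., because $Z$ dies out a.s.\ on
$\{W=0\}$. By \eqref{transfer}, $\sup_n\PP(U_n>y)=O(y^{-s/(\theta-1)})$ as
$y\uparrow\infty$. So the $U_n$ are uniformly integrable.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{T.main}}\label{SS.main}

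Let $A\ge1$, $r:=\alpha+1$, and $\eps_n\le1$. By Lemma~\ref{L.FN}, bound
\eqref{harm}, and the independence of $X_1$ and $Z_n$,
\begin{equation}\label{tail}
\PP(R_n\ge\eps_n;\ \eps_n^2Z_n>A)
\le\EE\bigl\{Z_n;\ A/\eps_n^2<Z_n<rX_1/\eps_n\bigr\}+c\,A^{-1}t_n^{-\alpha}.
\end{equation}
Given $X_1=x$, the expectation on the right vanishes unless $rx>1/\eps_n$. In that
case \eqref{lower} bounds it by
\[
\frac{rx}{\eps_n}\,\PP\Bigl(0<Z_n\le\frac{rx}{\eps_n}\Bigr)
\le c\,t_n^{-\alpha}\,\eps_n^{\alpha-1}x^{1+\alpha}
\le c\,t_n^{-\alpha}\,x^{\max(2,\,1+\alpha)} .
\]
The last step uses $\eps_n\le1$ if $\alpha\ge1$, and $1/\eps_n<rx$ if $\alpha<1$.
Our moment assumptions imply
$\EE\{X_1^{\max(2,\,1+\alpha)};\ rX_1>1/\eps_n\}\to0$. So the expectation in
\eqref{tail} is $o(t_n^{-\alpha})$. Adding Lemma~\ref{L.compare} and letting
$A\uparrow\infty$, we arrive at
\[
\PP(R_n\ge\eps_n)=Q(t_n)+o(t_n^{-\alpha}).
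\]
Lemma~\ref{L.Q} and Proposition~\ref{P.density} now give \eqref{equiv} and
\eqref{main}.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.heavy}}

We have $2\alpha>\theta$ and $0<\varkappa<1/2$, so $t_n\to\infty$ in all three
parts. Lemma~\ref{L.far} applies with $s=\alpha$, and by \eqref{harm} its last term
is at most $c\,A^{-1}t_n^{-\alpha}$. Moreover,
\begin{equation}\label{ratio}
t_n^\alpha J_n=aI_\theta\,(\eps_nm^{\varkappa n})^{2\alpha-\theta}.
\end{equation}
In (b) this ratio tends to infinity. By \eqref{lower},
$\PP(0<\eps_n^2Z_n\le A)\le c\,A^\alpha t_n^{-\alpha}=o(J_n)$. Hence
$\PP(R_n\ge\eps_n)\sim J_n$, which is \eqref{jump}.

In (a) and (c) we have $\eps_n\to0$. Adding Lemmas~\ref{L.compare} and \ref{L.far},
then letting $A\uparrow\infty$ and $\eta\downarrow0$, we get
\[
\PP(R_n\ge\eps_n)=Q(t_n)+J_n+o(t_n^{-\alpha}+J_n).
\]
In (a), $J_n=o(t_n^{-\alpha})$ by \eqref{ratio}. In (c),
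$t_n^{-\alpha}\sim\tau^{2\alpha}m^{-\rho n}$ and
$J_n\sim\tau^\theta aI_\theta\,m^{-\rho n}$. Both claims follow from
Lemma~\ref{L.Q}.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.light}}

Put $s_\eps:=\varphi(\eps^2/2\sigma^2)$. Since $\EE W=1$, we have
$\log s_\eps\sim-\eps^2/2\sigma^2$ as $\eps\downarrow0$. Fix $\delta\in(0,1)$. We
claim that, with some $c_\delta>0$, for all small $\eps$ and all $k\ge1$,
\begin{equation}\label{sandwich}
c_\delta\,s_\eps^{(1+\delta)k}\le\PP(S_k\ge\eps k)\le s_\eps^{(1-\delta)k}.
\end{equation}
The upper bound is the exponential Chebyshev inequality with parameter
$\eps/\sigma^2$, because $\log\EE\ee^{hX_1}\sim\sigma^2h^2/2$ as $h\downarrow0$.

For the lower bound, take $D$ so large that
$p:=\PP(\sigma N\ge\sqrt D)>\ee^{-(1+\delta)D/2\sigma^2}$, and let
$\ell:=\lceil D/\eps^2\rceil$. By the central limit theorem,
$\PP(S_\ell\ge\eps\ell)\to p$ as $\eps\downarrow0$. So
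$\PP(S_\ell\ge\eps\ell)\ge s_\eps^{(1+\delta)\ell}$ for small $\eps$. For
$0\le i<\ell$ the probabilities $\PP(S_i\ge\eps i)$ stay above some $c_\delta>0$.
Indeed, they are at least $\PP(S_i\ge\sqrt{Di})\ge p/2$ for $i\ge i_0(D)$, and at
least $\PP(X_1\ge\eps)^{i_0}$ for $i<i_0$. Splitting the $k$ summands into blocks of
length $\ell$ and one shorter block proves \eqref{sandwich}.

By \eqref{branch}, $\EE s_{\eps_n}^{Z_n}=\varphi(t_n/2\sigma^2)$, which tends to
$q=0$. Insert \eqref{sandwich} into \eqref{mix} and use Jensen's inequality on both
sides:
\[
c_\delta\,\varphi(t_n/2\sigma^2)^{1+\delta}\le\PP(R_n\ge\eps_n)
\le\varphi(t_n/2\sigma^2)^{1-\delta}.
\]
As $\delta$ is arbitrary, \eqref{logequiv} follows. Finally, let
$s:=\varphi(1/2\sigma^2)$ and define $j=j(n)$ by $m^j\le t_n<m^{j+1}$. Then
\[
\mu^j\le t_n^\beta<\mu^{j+1},\qquad f_{j+1}(s)\le\varphi(t_n/2\sigma^2)\le f_j(s).
\]
Since $\mu^{-j}\log f_j(s)\to\Lambda<0$, this gives the bounds $\mu\Lambda$ and
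$\mu^{-1}\Lambda$. If $t_n=m^j$, then $t_n^\beta=\mu^j$ and
$\varphi(t_n/2\sigma^2)=f_j(s)$, so the limit is $\Lambda$.\hfill$\square$

\subsection{Proof of Theorem~\ref{T.Bheavy}}

From \eqref{branch} and $f(s)\le s^\mu$ we get $\varphi(m^j)\le\varphi(1)^{\mu^j}$,
hence $\varphi(h)\le\exp[-c\,h^\beta]$ for $h\ge1$. In particular
$G(u)\le\ee\,\varphi(1/u)=O(u^\theta)$, and Lemma~\ref{L.far} applies. Jensen's
inequality gives $\ee^{-h}\le\varphi(h)$, so that
$\EE\ee^{-hZ_n}\le\varphi(m^nh)$ by \eqref{branch}. Take $h=\eps_n^2/4\sigma^2$. For
fixed $A$, both $\PP(\eps_n^2Z_n\le A)$ and the last term in Lemma~\ref{L.far} are
then $O(\exp[-c\,t_n^\beta])$. The hypothesis says that $t_n^\beta/n\to\infty$.
Therefore these terms are negligible against
\[
J_n=aI_\theta\,t_n^{-\theta/2}\,m^{-(\theta/2-1)n},
\]
and \eqref{jump} follows.\hfill$\square$

\end{document}
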